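\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\pd}{\partial}
\newcommand{\vs}{\varsigma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator*{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Local Mirror Symmetry and the Cut-and-Join Equation]
{Local Mirror Symmetry for Arbitrary Solutions of the Cut-and-Join Equation}
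\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bouchard-Mari\~no recursion from the framed one-legged vertex
to every solution of the cut-and-join equation that has a genus expansion and a nonzero disc amplitude.
The extension is a closed quadratic residue recursion, equivalent to the cut-and-join equation.
We find its initial data for local $\bP^1$ with any number of legs,
and in particular for Hurwitz numbers with any number of arbitrary ramification profiles.
We also show that the recursion in its original form can hold for three framings
only if the curve comes from a compact Riemann surface.
\end{abstract}

\maketitle

\section{Introduction}

According to the proposal of \cite{Mar, BKMP},
the open Gromov-Witten invariants of a toric Calabi-Yau threefold are computed
by the Eynard-Orantin recursion \cite{EO} on its mirror curve.
Bouchard and Mari\~no \cite{BM} spelled out the case of the framed one-legged vertex,
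whose invariants are the triple Hodge integrals of the Mari\~no-Vafa formula \cite{MV, LLZ, OP1}.
Zhou \cite{Zho} and Chen \cite{Che} proved their conjecture
by deriving the recursion from the cut-and-join equation,
as had been done for simple Hurwitz numbers in \cite{EMS}.

The recursion has since been established for toric Calabi-Yau threefolds and orbifolds \cite{EO2, FLZ, FLYZ},
for double Hurwitz numbers \cite{BDKLM},
and for large families of hypergeometric tau functions \cite{BDKS1}.
In all these cases the annulus amplitude is the Bergman kernel of a compact Riemann surface.
For a general solution of the cut-and-join equation,
Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{BDKS2, BDKS3} obtained a sum over graphs
and, under analytic assumptions, loop equations.
Loop equations only give the principal parts at the ramification points.
They leave an undetermined remainder, the blob of \cite{BS}.

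In this paper we obtain a closed recursion with no analytic or geometric assumption.
By a \emph{solution} of the cut-and-join equation we mean a formal series, depending on the framing $a$,
which has a genus expansion and a nonzero disc amplitude.
It defines a framed curve with coordinates $X_a=X_0-ay$ and $y$,
and differentials $\omega^a_{g,n}$ on this curve (\S\ref{sec:Curve}).
Write $[n]=\{1,\dots,n\}$ and $[n]_i=[n]-\{i\}$,
and let $Q^a_{g,n}$ be the quadratic expression (\ref{eqn:Q}) in the lower differentials
that appears in the Eynard-Orantin recursion.

\begin{Theorem} \label{thm:Main}
For every solution of the cut-and-join equation,
$\omega^a_{0,1}=y\,dX_a$, and $B=\omega^a_{0,2}$ is independent of $a$.
For $2g-2+n>0$, the differential $\omega^a_{g,n}$ is a rational function of $a$
with a finite value $\omega^\infty_{g,n}$ at $a=\infty$, and
\be \label{eqn:Main}
\omega^a_{g,n}(z_{[n]}) = \omega^\infty_{g,n}(z_{[n]})
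+ \sum_{i=1}^n \res_{z=z_i}
\frac{Q^{c(z_i,z)}_{g,n}(z_i,z;z_{[n]_i})}{(X_a(z_i)-X_a(z))\,(y(z_i)-y(z))},
\ee
where
$$c(z_i,z)=\frac{X_0(z_i)-X_0(z)}{y(z_i)-y(z)}.$$
These relations determine the whole family from its value at one framing, finite or infinite.
They are therefore equivalent to the cut-and-join equation.
\end{Theorem}

The framing inside the residue is the slope of the chord through $z_i$ and $z$,
that is, the framing for which these two points have the same $X$-coordinate.
No ramification point is mentioned, and none needs to exist.
For the one-legged vertex, (\ref{eqn:Main}) gives back the theorem of Zhou and Chen (\S\ref{sec:Residue}).

Our main application allows any number of legs.
Put $\vs(\tau)=e^{\tau/2}-e^{-\tau/2}$.
For a partition $\lambda$ with hook lengths $h$, put
$$e_\lambda=\prod_h \frac{1}{\hbar h},\qquad q_\lambda=\prod_h \frac{1}{\vs(\hbar h)},
\qquad \kappa_\lambda=\sum_i\lambda_i(\lambda_i-2i+1).$$
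Fix $\ell\in\bZ$ and polynomials $Y_j(\zeta)=\sum_{k\geq 1}t^{(j)}_k\zeta^k$, $j=1,\dots,m$,
of degree at least two, with $t_1^{(j)}=1$.
With Schur functions written in terms of power sums, consider
\be \label{eqn:Local}
Z_a=\sum_\lambda e^{a\hbar\kappa_\lambda/2}\, e_\lambda^{1-m+\ell}\, q_\lambda^{-\ell}\,
s_\lambda(p)\prod_{j=1}^m s_\lambda(t^{(j)}/\hbar).
\ee
For $\ell=0$ this counts covers of $\bP^1$ with $m+1$ arbitrary ramification profiles
and any number of simple branch points.
For $\ell=\ell_1+\ell_2$ and $a=(\ell_1-\ell_2)/2$ it is, up to signs and normalization,
the Gromov-Witten series of $\cO(\ell_1)\oplus\cO(\ell_2)\to\bP^1$ relative to $m+1$ fibers,
for the antidiagonal torus action \cite{BP}.
The one-legged vertex is the case $(\ell,m)=(-1,0)$.
Simple and double Hurwitz numbers are the cases $(0,0)$ and $(0,1)$.

Write $\omega^\infty_{g,n}[Z]$ for the value at $a=\infty$ of the solution starting from $Z$, and put
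$$E=e^{p_1/\hbar},\qquad V=\exp\sum_{k\geq1}\frac{p_k}{k\,\vs(k\hbar)},\qquad
E_j=\exp\sum_{k\geq1}\frac{t_k^{(j)}p_k}{k\hbar}.$$

\begin{Theorem} \label{thm:Local}
(i) The series (\ref{eqn:Local}) is a solution. Its framed mirror curve is
$$e^{X_a}=e^{-ay}\,y^{1-m+\ell}\,\vs(y)^{-\ell}\,\zeta_1\cdots\zeta_m,\qquad
y=Y_1(\zeta_1)=\cdots=Y_m(\zeta_m),$$
and in the coordinate $y$ the remaining data of (\ref{eqn:Main}) are
\begin{gather*}
B=d\,d'\log\Big((y-y')^{1-m+\ell}\,\vs(y-y')^{-\ell}\prod_{j=1}^m(\zeta_j-\zeta_j')\Big),\\
\omega^\infty_{g,n}=(1-m+\ell)\,\omega^\infty_{g,n}[E]-\ell\,\omega^\infty_{g,n}[V]
+\sum_{j=1}^m\omega^\infty_{g,n}[E_j].
\end{gather*}
For $2g-2+n>0$, the $\omega^a_{g,n}$ are rational in the values of $y,e^y,\zeta_1,\dots,\zeta_m$
at the $n$ points, and $e^y$ does not occur if $\ell=0$.

(ii) Exclude the three cases $(\ell,m)=(-1,0),(0,0),(0,1)$,
and the case $\ell=a=0$, $m=\deg Y_1=\deg Y_2=2$.
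Then $\omega^a_{0,3}$ is not given by an Eynard-Orantin recursion
with finitely many ramification points, for any curve and any kernel.
\end{Theorem}

The logarithms of $E$, $V$ and $E_j$ are explicit and linear in $p$.
So (\ref{eqn:Main}) itself, evaluated at $a=0$, computes their $\omega^\infty_{g,n}$,
and Theorem \ref{thm:Local} determines all the invariants.
For $\ell=0$ and $n=1$, formulas for these Hurwitz numbers go back to \cite{GJ, PS}.
We know of no earlier recursion of this type for three or more arbitrary profiles.

Part (ii) shows that the form of the recursion had to change.
This is a general phenomenon.
Say that a differential has \emph{finite rank} if it is a finite sum of products
of a differential in the first variable and a differential in the other variables.
An Eynard-Orantin recursion with finitely many ramification points
always produces an $\omega_{0,3}$ of finite rank.

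\begin{Theorem} \label{thm:Rigid}
Suppose that for some solution $\omega^a_{0,3}$ has finite rank for three values $a\in\bC$.
Then its curve is the formal neighborhood of a point on a compact Riemann surface $\Sigma$
on which $dX_0/dy$ and $(dy)^4$ are meromorphic.
Up to a term of finite rank, $B$ is a Bergman kernel of $\Sigma$
or a Prym kernel of a double cover of $\Sigma$.
\end{Theorem}

Theorem \ref{thm:Rigid} is a necessary condition for the original recursion.
We do not claim that it is sufficient.

Our derivation of the principal parts from the cut-and-join equation follows \cite{EMS, Zho}.
Propositions \ref{prop:Formula} and \ref{prop:Loop} are in substance due to \cite{BDKS2, BDKS3}.
We prove them in the form that we need.
The new step is to read the Bouchard-Mari\~no formula as a principal part in the framing
and to apply Cauchy's theorem in that variable.
This resembles the use of an auxiliary parameter in \cite{BCFW}.
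Theorem \ref{thm:Local} comes from an additivity property of the data at $a=\infty$ (Theorem \ref{thm:Add}).
Its disc and annulus cases are versions of the multiplicativity of Voiculescu's $S$-transform \cite{Voi}
and of a result of Gorin and Sun \cite{GS}.
An analogue for sums of free variables is in \cite{BCGLS}.
The proof of Theorem \ref{thm:Rigid} adapts the construction of a curve
from a point of the infinite Grassmannian \cite{SW}.

\section{The Recursion and the Bouchard-Mari\~no Conjecture}

In this section we define the terms of (\ref{eqn:Main}) and compare it with the original recursion.

\subsection{Solutions of the cut-and-join equation}

A series $Z$ in $p_1,p_2,\dots$ over $\bC((\hbar))$ \emph{has a genus expansion} if
$$\log Z=\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}
\sum_{k_1,\dots,k_n\geq1}h_g(k_1,\dots,k_n)\,p_{k_1}\cdots p_{k_n}$$
for some complex numbers $h_g(k)$, symmetric in $k_1,\dots,k_n$.
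We put $H_{g,n}=\sum h_g(k)x_1^{k_1}\cdots x_n^{k_n}$.
The cut-and-join equation is
\be \label{eqn:CJ}
\frac{\pd Z_a}{\pd a}=\hbar\,\sK Z_a,\qquad
\sK=\frac12\sum_{i,j\geq1}\Big(ij\,p_{i+j}\frac{\pd^2}{\pd p_i\pd p_j}
+(i+j)p_ip_j\frac{\pd}{\pd p_{i+j}}\Big).
\ee
Recall that $\sK s_\lambda=\frac12\kappa_\lambda s_\lambda$.
If $Z_0$ has a genus expansion, then so does $Z_a$,
as one sees by solving the equation for $\log Z_a$ order by order in $a$.
Each $h^a_g(k)$ is a polynomial in $a$ and in finitely many of the $h^0_{g'}(k')$.
We always assume $H^0_{0,1}\neq0$.
Otherwise there is no curve, and (\ref{eqn:CJ}) is already a recursion in $2g-2+n$.

\subsection{The framed mirror curve} \label{sec:Curve}

On the formal disc with coordinate $z$, define
$$y(z)=z\frac{d}{dz}H^0_{0,1}(z),\qquad X_a(z)=\log z-a\,y(z),\qquad \theta(z)=z\frac{dy}{dz}.$$
Then $dX_a=(1-a\theta)\,dz/z$. Substituting $x_i=e^{X_a(z_i)}$, put
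$$\omega^a_{g,n}(z_{[n]})=d_1\cdots d_nH^a_{g,n}(x_1,\dots,x_n)
+\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.$$
For $2g-2+n>0$ and $|I|=n-1$, put
\begin{multline} \label{eqn:Q}
Q^a_{g,n}(z,z';z_I)=\omega^a_{g-1,n+1}(z,z',z_I)\\
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\omega^a_{g_1,|I_1|+1}(z,z_{I_1})\,\omega^a_{g_2,|I_2|+1}(z',z_{I_2}),
\end{multline}
where the terms containing $\omega_{0,1}$ are omitted.

The rationality in Theorem \ref{thm:Main} has the following precise form, proved in \S\ref{sec:Framing}.
For $2g-2+n>0$ there is an integer $M$, depending only on $(g,n)$, such that
\be \label{eqn:Rational}
\omega^a_{g,n}=\frac{N(a;z_{[n]})\,dz_1\cdots dz_n}{\prod_i(1-a\theta(z_i))^M},
\qquad N\in\bC[[z_{[n]}]][a],\quad \deg_aN\leq nM.
\ee
This gives a meaning to the residues in (\ref{eqn:Main}) without any convergence.
Put $z=z_i+\varepsilon$ and expand in $\varepsilon$ over the fraction field of $\bC[[z_{[n]}]][a]$.
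The series $c=c(z_i,z)$ has constant term $1/\theta(z_i)$.
Since $\theta$ is not constant, $1-c\,\theta(z_i)$ and $1-c\,\theta(z)$ have simple zeros at $\varepsilon=0$,
and $1-c\,\theta(z_j)$ is invertible for $j\neq i$.
So the integrand is a Laurent series in $\varepsilon$.

For $(g,n)=(0,3)$ the integrand is symmetric in $z_i$ and $z$ and has a double pole. Hence
\be \label{eqn:03}
\begin{split}
\omega^a_{0,3}-\omega^\infty_{0,3}
&=\sum_{i=1}^3 d_i\,\frac{\prod_{j\neq i}B(z_i,z_j)}{dX_a(z_i)\,dy(z_i)}\\
&=\sum_{i=1}^3\res_{z=z_i}\frac{B(z,z_1)B(z,z_2)B(z,z_3)}{dX_a(z)\,dy(z)}.
\end{split}
\ee

\subsection{The Bouchard-Mari\~no recursion}

For the rest of this section assume that $dy$ and the $\omega^a_{g,n}$ with $(g,n)\neq(0,1)$
are rational in all their variables.
Near a simple zero $P$ of $dX_a$, let $\sigma_a$ be the involution that preserves $X_a$, and put
$$R^a_{g,n}(z;z_I)=\frac{Q^a_{g,n}(z,\sigma_az;z_I)}{(y(z)-y(\sigma_az))\,dX_a(z)}.$$
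The recursion of \cite{EO, BM} is
\be \label{eqn:BM}
\omega^a_{g,n}(z_{[n]})=\sum_P\res_{z=P}\ \frac12\Big(\int_{\sigma_az}^zB(z_1,\cdot)\Big)R^a_{g,n}(z;z_{[n]_1}).
\ee
Each residue involves finitely many Taylor coefficients of the integral, and these depend on $z_1$ alone.
This is why the result has finite rank, whatever the curve, the kernel and the order of ramification.

Suppose $B=dz\,dz'/(z-z')^2$.
Since $\sigma_a^*R^a_{g,n}=-R^a_{g,n}$,
the residue at $P$ is then the principal part of $R^a_{g,n}(z_1;z_{[n]_1})$ at $z_1=P$.
So (\ref{eqn:BM}) says that $\omega^a_{g,n}$ has these principal parts and no other poles in $z_1$.

\subsection{Residues in the framing} \label{sec:Residue}

Fix generic $z_1,\dots,z_n$ and put $a_i=1/\theta(z_i)$.
For $a$ near $a_i$, the form $dX_a$ has exactly one zero near $z_i$, and it is simple.
So $R^a_{g,n}(z_i;z_{[n]_i})$ is a meromorphic function of $a$ near $a_i$.

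\begin{proposition} \label{prop:Residue}
The $i$-th residue in (\ref{eqn:Main}) is the principal part at $a=a_i$
of the function $a\mapsto R^a_{g,n}(z_i;z_{[n]_i})$.
\end{proposition}

\begin{proof}
The principal part is $\res_{c=a_i}R^c_{g,n}(z_i;z_{[n]_i})\,dc/(a-c)$.
The map $z\mapsto c(z_i,z)$ sends $z_i$ to $a_i$, with derivative $\frac12(1/\theta)'(z_i)\neq0$.
Its inverse is $c\mapsto\sigma_cz_i$, because $c=c(z_i,z)$ means $X_c(z)=X_c(z_i)$.
We use $z$ as the variable of integration.

Put $\Delta=y(z_i)-y(z)$.
Differentiating $X_c(z)=X_c(z_i)$ at fixed $z_i$ gives $dX_0(z)-c\,dy(z)=-\Delta\,dc$.
Since $dX_c$ is invariant under $\sigma_c$, it follows that
$$R^c_{g,n}(z_i;z_{[n]_i})\,dc=-\frac{Q^c_{g,n}(z_i,z;z_{[n]_i})}{\Delta^2}.$$
It remains to note that $(c-a)\Delta=X_a(z_i)-X_a(z)$.
\end{proof}

We can now recover the main theorem of \cite{Zho} from Theorem \ref{thm:Main}.
Take $Z_0=V$. Then
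$$y=-\log(1-z),\qquad x=z(1-z)^a,\qquad B=\frac{dz\,dz'}{(z-z')^2}.$$
By the Mari\~no-Vafa formula, $(-1)^n\omega^a_{g,n}$ is, for $2g-2+n>0$,
the generating differential of triple Hodge integrals denoted $W_g(x_1,\dots,x_n;a)$ in \cite{Zho}.

In (\ref{eqn:Main}), the term $\omega^\infty_{g,n}$ and the residues with $i\neq1$ are regular at $a=a_1$.
By Proposition \ref{prop:Residue},
$\omega^a_{g,n}-R^a_{g,n}$ therefore has no pole along $a\theta(z_1)=1$, that is, along $z_1=1/(a+1)$.
The expression through Hodge integrals shows that $\omega^a_{g,n}$ has no other pole in $z_1$ \cite[\S2.4]{Zho}.
So (\ref{eqn:BM}) holds for generic $a$, and by continuity for all $a\neq0,-1$.

\section{Proof of the Recursion}

In this section we derive (\ref{eqn:Main}) from (\ref{eqn:CJ}).

\subsection{Reduction to polynomial data}

Each Taylor coefficient of $N$ in (\ref{eqn:Rational}) involves finitely many $h^0_g(k)$.
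The same holds for both sides of (\ref{eqn:Main}) after they are multiplied by a power,
depending only on $(g,n)$, of
$$\prod_i z_i\,\theta(z_i)\,\theta'(z_i)\,(1-a\theta(z_i))\prod_{i<j}(\theta(z_i)-\theta(z_j)).$$
So in this section we may assume that only finitely many $h^0_g(k)$ are nonzero.
In particular $y$ is a nonzero polynomial.

\subsection{Vertex operators}

For $k>0$ put $J_k=k\,\pd/\pd p_k$ and $J_{-k}=p_k$, and put $J_0=0$. Define
\begin{align*}
\cE(w,\tau)&=\sum_{k\in\bZ}\cE_k(\tau)w^k\\
&=\frac1{\vs(\tau)}\exp\Big(\sum_{k>0}\frac{\vs(k\tau)}kJ_{-k}w^{-k}\Big)
\exp\Big(\sum_{k>0}\frac{\vs(k\tau)}kJ_kw^k\Big).
\end{align*}
These are the operators of \cite[\S2]{OP2} in bosonic form.
They satisfy $\cE_k(0)=J_k$ for $k\neq0$, and
\begin{gather}
[\cE_k(\tau),\cE_l(\tau')]=\vs(k\tau'-l\tau)\,\cE_{k+l}(\tau+\tau'), \label{eqn:Comm}\\
\Big(\cE_0(\tau)-\frac1{\vs(\tau)}\Big)s_\lambda
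=\sum_i\big(e^{\tau(\lambda_i-i+1/2)}-e^{\tau(1/2-i)}\big)\,s_\lambda. \label{eqn:Diag}
\end{gather}
The coefficient of $\tau^2$ in the last operator is $\sK$.
So $[\cE_k(\tau),\sK]=k\,\pd_\tau\cE_k(\tau)$, and
\be \label{eqn:Conj}
e^{-a\hbar\sK}J_k\,e^{a\hbar\sK}=\cE_k(ak\hbar),\qquad k\neq0.
\ee

Let $\Psi_n[Z]=\cE(w_1,\tau_1)\cdots\cE(w_n,\tau_n)Z|_{p=0}$.
Put $\xi_{2i-1}=\log w_i+\tau_i/2$, $\xi_{2i}=\log w_i-\tau_i/2$ and $\epsilon_\alpha=(-1)^{\alpha-1}$.
Normal ordering gives
\be \label{eqn:Psi}
\Psi_n[Z]=\prod_{1\leq\alpha<\beta\leq2n}\vs(\xi_\alpha-\xi_\beta)^{\epsilon_\alpha\epsilon_\beta}
\cdot Z\Big(p_k=\sum_\alpha\epsilon_\alpha e^{k\xi_\alpha}\Big),
\ee
expanded in the region $|w_1|\ll\dots\ll|w_n|$.

\subsection{Dependence on the framing} \label{sec:Framing}

Write $W_{g,n}=\omega^a_{g,n}/\prod_idX_a(z_i)$ and $D_i=\pd/\pd X_a(z_i)$.

\begin{proposition} \label{prop:Formula}
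We have $W_{0,1}=y$.
For $(g,n)\neq(0,1)$ there is a polynomial $T_{g,n}=\sum_jT_{g,n,j}(z_{[n]})\,u_1^{j_1}\cdots u_n^{j_n}$,
of degree bounded in terms of $(g,n)$, such that
\be \label{eqn:Formula}
W_{g,n}=\sum_j\prod_{i=1}^n(aD_i)^{j_i}\,\frac{T_{g,n,j}(z_{[n]})}{\prod_i(1-a\theta(z_i))}.
\ee
The $T_{g,n,j}$ are rational functions, independent of $a$, with poles only on the diagonals.
Moreover $T_{0,2}=W_{0,2}|_{a=0}$.
\end{proposition}

\begin{proof}
Put $\tau_i=\hbar u_i$ in $\Psi_n[Z_0]$, so that $p_k=\sum_i\vs(k\hbar u_i)w_i^k$ in (\ref{eqn:Psi}).
The term of type $(g,r)$ in $\log Z_0$ becomes $O(\hbar^{2g-2+2r})$,
and the only contribution of order $\hbar^0$ is $\sum_iu_iy(w_i)$.
Hence $\prod_i\vs(\hbar u_i)\cdot\Psi_n[Z_0]$ is $e^{\sum u_iy(w_i)}$ times a power series in $\hbar$.
Its coefficients are polynomial in $u$ and rational in $w$, with poles only on the diagonals.

At $u_i=0$ the operator $\vs(\hbar u_i)\cE(w_i,\hbar u_i)$ is the identity.
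So for $n\geq2$ the connected part, or joint cumulant, of this product is divisible by $u_1\cdots u_n$.
Therefore the coefficient of $\hbar^{2g-2+n}$ in the connected part of $\Psi_n[Z_0]$ is
$e^{\sum u_iy(w_i)}\,T_{g,n}(w;u)$, with $T_{g,n}$ as described.
The same is true for $n=1$ and $g\geq1$, while $T_{0,1}=1/u$.
The value of $T_{0,2}$ is read off from (\ref{eqn:Psi}).

By Wick's theorem, the connected part of $J_{k_1}\cdots J_{k_n}Z_a|_{p=0}$ is
$$\sum_g\hbar^{2g-2+n}[x_1^{k_1}\cdots x_n^{k_n}]\,W_{g,n}$$
for every $k\in\bZ^n$, where $W_{0,2}$ is expanded in $|x_1|\ll|x_2|$.
So (\ref{eqn:Conj}) gives
\be \label{eqn:Coeff}
[x^k]\,W_{g,n}=[w^k]\,e^{a\sum k_iy(w_i)}\,T_{g,n}(w;ak).
\ee
If some $k_i=0$, use that $\cE_0(\tau)-1/\vs(\tau)$ vanishes at $\tau=0$.
The scalar $1/\vs(\hbar u)$ does not affect connected parts with $n\geq2$,
and its terms of positive order in $\hbar$ vanish at $u=0$.
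Thus for $(g,n)\neq(0,1)$, formula (\ref{eqn:Coeff}) holds for all $k\in\bZ^n$.

In a contour integral, the substitution $x=we^{-ay(w)}$ gives
$$[w^k]\,e^{aky(w)}f(w)=[x^k]\,\frac{f(w)}{1-a\theta(w)}.$$
Apply this in each variable on a small torus $|w_1|\ll\dots\ll|w_n|$.
Multiplication by $k_i$ becomes $D_i$, and we obtain (\ref{eqn:Formula}).
For $(g,n)=(0,1)$ and $k>0$, the right side of (\ref{eqn:Coeff}) is $[w^k]e^{aky}/(ak)$.
Integration by parts shows that this equals $[x^k]\,y$.
\end{proof}

The initial values in Theorem \ref{thm:Main} follow at once.
In terms of differentials, (\ref{eqn:Formula}) reads
\be \label{eqn:Forms}
\omega^a_{g,n}=\sum_j\prod_{i=1}^n\Big(d_i\circ\frac{a}{dX_a(z_i)}\Big)^{j_i}
\Big(T_{g,n,j}\prod_{i=1}^n\frac{dz_i}{z_i}\Big).
\ee
This is rational in $a$ and $z_{[n]}$.
It is finite at $a=\infty$, where $a/dX_a$ becomes $-1/dy$.
For $2g-2+n>0$ it has no pole at $z_i=z_j$ or at $z_i=0$,
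because $\omega^a_{g,n}$ is a power series in $z_{[n]}$.
This proves (\ref{eqn:Rational}).

\begin{remark}
At $a=\infty$, formula (\ref{eqn:Forms}) is, up to signs, the $x$-$y$ swap formula of \cite{ABDKS1, ABDKS2}.
So (\ref{eqn:Main}) also computes this swap by a quadratic recursion.
\end{remark}

\subsection{The symmetrized cut-and-join equation}

For $|I|=n-1$ put
$$\cC(z,z';z_I)=W_{g-1,n+1}(z,z',z_I)
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}W_{g_1,|I_1|+1}(z,z_{I_1})\,W_{g_2,|I_2|+1}(z',z_{I_2}),$$
where now the terms containing $W_{0,1}$ are included.
Symmetrize (\ref{eqn:CJ}) as in \cite{GJV} and \cite[\S3.2]{Zho}, and apply $D_1\cdots D_n$.
For $2g-2+n>0$ the result is
\be \label{eqn:SymCJ}
\frac{\pd W_{g,n}}{\pd a}\Big|_{x}=\frac12\sum_{i=1}^nD_i\,\cC(z_i,z_i;z_{[n]_i}).
\ee
For $(g,n)=(1,1)$, the singular part $\vs(X_a(z)-X_a(z'))^{-2}$
is removed from $W_{0,2}$ before restricting to the diagonal.

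Indeed, the second order part of $\sK$ gives all the terms apart from the singular parts of $W_{0,2}$.
The first order part contributes $\sum_{i\neq j}\frac{x_j}{x_i-x_j}D_iH^a_{g,n-1}(x_{[n]_j})$ to $\pd_aH^a_{g,n}$,
and $D_j\frac{x_j}{x_i-x_j}$ is the singular part of $W_{0,2}$.
For $(g,n)=(0,3)$ the products of two singular parts add up to zero,
because $\sum_i\prod_{j\neq i}\frac{x_j}{x_i-x_j}=1$.

\subsection{The equation near a ramification point}

\begin{proposition} \label{prop:Loop}
Let $2g-2+n>0$ and let $P$ be a simple zero of $dX_a$.
Let $z_2,\dots,z_n$ be distinct nonzero points at which $dX_a\neq0$.
Then $\omega^a_{g,n}(z_{[n]})-R^a_{g,n}(z_1;z_{[n]_1})$ is holomorphic at $z_1=P$.
\end{proposition}

\begin{proof}
Choose a coordinate $v$ with $X_a=X_a(P)+v^2/2$.
Then $D=v^{-1}\pd_v$ and $\sigma_av=-v$.
Let $\Xi$ be the space of meromorphic germs in $v$ whose even part is holomorphic.
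It contains the germs with a simple pole and is preserved by $D$.
By (\ref{eqn:Formula}), every $W_{g',n'}$ lies in $\Xi$ as a function of each variable.

Differentiating (\ref{eqn:Coeff}) in $a$ replaces $T_{g,n}$ by $\sum_ik_i(y(w_i)+\pd_{u_i})T_{g,n}$.
So the left side of (\ref{eqn:SymCJ}) has an expression of the same kind as (\ref{eqn:Formula}),
and it lies in $\Xi$ as a function of $z_1$.
The terms with $i\neq1$ on the right side also lie in $\Xi$,
since in each product only one factor depends on $z_1$.
Hence $D\,\cC(v,v)\in\Xi$, where we suppress the other variables.
The even part of $\cC(v,v)$ is thus a Laurent series in $v^2$ with holomorphic derivative.
So $\cC(v,v)+\cC(-v,-v)$ is holomorphic.

Next, $\sum_{\pm,\pm}\cC(\pm v,\pm v')$ is holomorphic at $v=v'=0$ if $(g,n)\neq(1,1)$.
Its only possible poles are $v=0$ and $v'=0$, by (\ref{eqn:Rational}), and membership in $\Xi$ excludes both.
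For $(g,n)=(1,1)$ its singular part is $8/(v^2-v'^2)^2$,
which is cancelled by the subtraction in the two terms with equal signs.
Putting $v'=v$, we conclude in all cases that $\cC(v,-v)$ is holomorphic.

Finally, with $W=W_{g,n}$,
$$\cC(v,-v)=\frac{Q^a_{g,n}(v,-v)}{(dX_a)^2}-\big(y(v)-y(-v)\big)W(v)+y(v)\big(W(v)+W(-v)\big).$$
The last term is holomorphic.
So is $dX_a/(y(v)-y(-v))$, because $a\theta(P)=1$ forces $dy(P)\neq0$.
Multiplying by this form proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

Fix generic $z_1,\dots,z_n$.
By (\ref{eqn:Rational}), $\omega^a_{g,n}$ is the sum of $\omega^\infty_{g,n}$
and of its principal parts at the distinct points $a=a_1,\dots,a_n$.

Near $(a_i,z_i)$, the difference $\omega^a_{g,n}(z,z_{[n]_i})-R^a_{g,n}(z;z_{[n]_i})$ is meromorphic in $(a,z)$.
Its only possible pole is the curve $a\theta(z)=1$.
By Proposition \ref{prop:Loop} it is holomorphic in $z$ for each fixed $a$, so this pole is absent.
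Setting $z=z_i$, we see that $\omega^a_{g,n}$ and $R^a_{g,n}(z_i;z_{[n]_i})$
have the same principal part at $a=a_i$.
Proposition \ref{prop:Residue} now gives (\ref{eqn:Main}).

The residues in (\ref{eqn:Main}) involve only differentials with smaller $2g-2+n$.
So by induction (\ref{eqn:Main}) determines $\omega^a_{g,n}$ up to a term independent of $a$,
and the value at any one framing fixes that term. \qed

\section{Local $\bP^1$ with Any Number of Legs}

In this section we compute the data of the recursion for (\ref{eqn:Local}).

\subsection{Additivity at infinite framing}

Call a series $Z=\sum c_\lambda s_\lambda$ \emph{normalized} if it has a genus expansion and $h_0(1)=1$.
Then $y$ is a coordinate on the formal disc.
Give $\hbar$ degree $1$ and $p_k$ degree $k$.
Every term of $\log Z$ other than $p_1/\hbar$ has positive degree.
Since $E=\sum e_\lambda s_\lambda$, this shows that $c_\lambda/e_\lambda\in1+\hbar\bC[[\hbar]]$.

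\begin{theorem} \label{thm:Add}
Let $Z^{(j)}=\sum c^{(j)}_\lambda s_\lambda$ be finitely many normalized series,
and let $\nu_j$ be complex numbers with $\sum\nu_j=1$. Then
$$Z^\nu=\sum_\lambda e_\lambda\prod_j\big(c^{(j)}_\lambda/e_\lambda\big)^{\nu_j}\,s_\lambda$$
is normalized.
In the coordinate $y$, each of its data $X_0$, $B$ and $\omega^\infty_{g,n}$
is the sum of the corresponding data of the $Z^{(j)}$ with weights $\nu_j$.
\end{theorem}

\begin{proof}
Drop the condition $\sum\nu_j=1$.
We show that $Z^\nu$ is always normalized and that its data are affine functions of $\nu$.
This implies the theorem, since $Z^\nu=Z^{(j)}$ when $\nu$ is the $j$-th unit vector.

\emph{Step 1: the genus expansion.}
By Frobenius' formula,
$$\sum_\lambda e_\lambda^{-1}s_\lambda(p)s_\lambda(p')s_\lambda(p'')$$
is the exponential of the series that counts connected unramified covers of a pair of pants.
A cover of Euler characteristic $\chi$ has weight $\hbar^{-\chi}$.
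Pair this series, using the Hall inner product in $p'$ and $p''$,
with two series $\sum c_\lambda s_\lambda$ and $\sum c'_\lambda s_\lambda$ that have genus expansions.
The result is $\sum(c_\lambda c'_\lambda/e_\lambda)s_\lambda(p)$.

By Wick's theorem its logarithm is a sum over connected surfaces.
They are glued along boundary circles from the covers and from surfaces of type $(g,n)$
representing the terms of the two genus expansions.
Euler characteristics add, so the result has a genus expansion.
Hence $Z^\nu$ is normalized when the $\nu_j$ are nonnegative integers.
The coefficient of each monomial in $\hbar$ and $p$ in $\log Z^\nu$ is a polynomial in $\nu$,
so $Z^\nu$ is normalized for all $\nu$.

\emph{Step 2: the derivative in $\nu_j$.}
Define commuting operators $\sP_k$, diagonal by (\ref{eqn:Diag}), through
$\sum_{k\geq1}\sP_ku^k/k!=\cE_0(\hbar u)-1/\vs(\hbar u)$.
By (\ref{eqn:Comm}),
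$$E^{-1}\circ\cE_0(\hbar u)\circ E
=\sum_{r\geq0}\frac1{r!}\Big(\frac{\vs(\hbar u)}{\hbar}\Big)^r\cE_{-r}(\hbar u).$$
So $E^{-1}\circ\sP_k\circ E$ is homogeneous of degree $k$ and equals $p_k$ modulo $\hbar$.
Consequently $\mathsf M\mapsto E^{-1}\mathsf M(E)$ is a linear bijection
from $\bC[[\hbar,\sP_1,\sP_2,\dots]]$ to $\bC[[\hbar,p_1,p_2,\dots]]$.

Fix $j$ and write $\pd$ for $\pd/\pd\nu_j$.
By Step 1, $\hbar\,\pd\log Z^\nu$ is a power series in $\hbar$ and $p$.
Hence there is $\sL\in\bC[[\hbar,\sP_1,\sP_2,\dots]]$ with $\sL(E)=\hbar\,\pd Z^\nu|_{\nu=0}$.
Its eigenvalue on $s_\lambda$ must be $\hbar\log(c_\lambda^{(j)}/e_\lambda)$.
Therefore
$$\hbar\,\pd Z^\nu_a=\sL Z^\nu_a\qquad\text{for all $\nu$ and $a$.}$$

Write $D_\alpha=\pd/\pd\xi_\alpha$.
By (\ref{eqn:Comm}),
$$[\cE(w_i,\tau_i),\cE_0(\tau)]=(e^{\tau D_{2i-1}}-e^{-\tau D_{2i}})\,\cE(w_i,\tau_i).$$
Also $\sP_kf|_{p=0}=0$ for every $f$. Thus
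$\Psi_n[\sP_kZ]=\sum_\alpha\epsilon_\alpha(\epsilon_\alpha\hbar D_\alpha)^k\,\Psi_n[Z]$.
Let $\cL(y_1,\dots,y_{2n})$ be the power series obtained from $\sL$
by substituting $\sum_\alpha\epsilon_\alpha y_\alpha^k$ for $\sP_k$.
It does not depend on $\nu$ or $a$.
For $\Psi=\Psi_n[Z^\nu_a]$ we obtain
\be \label{eqn:Flow}
\hbar\,\pd|_\xi\log\Psi=\cL(\hat y_1,\dots,\hat y_{2n})\cdot1,\qquad
\hat y_\alpha=\Psi^{-1}\circ\epsilon_\alpha\hbar D_\alpha\circ\Psi.
\ee

\emph{Step 3: the limit $a\to\infty$.}
Define $y_\alpha$ by $X_a(y_\alpha)=\xi_\alpha$, so that
$D_\alpha=(X_0'(y_\alpha)-a)^{-1}\pd/\pd y_\alpha$.
Let $\gamma$ be the sum of the $n$ segments from $y_{2i}$ to $y_{2i-1}$.
By (\ref{eqn:Psi}), $\log\Psi=\sum_{r\geq-1}\hbar^rS_r$,
where $\epsilon_\alpha D_\alpha S_{-1}=y_\alpha$ and
\begin{align*}
S_0&=\sum_{\alpha<\beta}\epsilon_\alpha\epsilon_\beta\log(y_\alpha-y_\beta)
-\frac12\sum_\alpha\log X_a'(y_\alpha)\\
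&\qquad+\frac12\int_\gamma\int_\gamma\Big(B-\frac{dy\,dy'}{(y-y')^2}\Big),\\
S_r&=\sum_{2g'-2+n'=r}\frac1{n'!}\int_\gamma\cdots\int_\gamma\omega^a_{g',n'}\qquad(r\geq1).
\end{align*}
For $S_0$ we have integrated $d\,d'\log\big(\vs(X_a(y)-X_a(y'))/(y-y')\big)$ over $\gamma\times\gamma$.
It follows that
$$\hat y_\alpha=y_\alpha+\epsilon_\alpha\hbar\Big(D_\alpha+\sum_{r\geq0}\hbar^r(D_\alpha S_r)\Big).$$
In particular each order in $\hbar$ of (\ref{eqn:Flow}) involves only finitely many derivatives of $\cL$,
evaluated at $(y_1,\dots,y_{2n})$.

At order $\hbar^0$, equation (\ref{eqn:Flow}) says $\pd|_\xi S_{-1}=\cL|_{\hbar=0}$.
Applying $D_1$ gives $\pd|_\xi\,y_1=f\,D_1y_1$, where $f=(\pd\cL/\pd y_1)|_{\hbar=0}$.
Equivalently, $\pd|_yX_0(y_1)=-f$.
So $f$ depends only on $y_1$, and $\pd|_yX_0$ is independent of $\nu$.
Moreover $\pd|_\xi=\pd|_y+\sum_\alpha f(y_\alpha)D_\alpha$.

Now put $\delta_i=y_{2i-1}-y_{2i}$.
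Let $\cA$ be the ring of Laurent series in $\delta_1,\dots,\delta_n$
whose coefficients are rational functions of $a$, finite at $a=\infty$,
over the fraction field of $\bC[\nu][[y_2,y_4,\dots,y_{2n}]]$.
By (\ref{eqn:Rational}), $\pd S_r/\pd y_\alpha\in\cA$ for all $r\geq0$.
Thus $D_\alpha S_r\in a^{-1}\cA$, and also $D_\alpha\cA\subset a^{-1}\cA$.
Equation (\ref{eqn:Flow}) becomes
$$\pd|_yS_r\equiv[\hbar^{r+1}]\,\cL(y_1,\dots,y_{2n})\pmod{a^{-1}\cA},\qquad r\geq0.$$
Take $r=2g-2+n$, extract the coefficient of $\delta_1\cdots\delta_n$, and put $a=\infty$.
The left side becomes $\pd|_y\,\omega^\infty_{g,n}/\prod_i dy_{2i}$, where $\omega^\infty_{0,2}=B$.
The right side is independent of $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Local}(i)}

The Cauchy identity and the hook formula give
$$E_j=\sum_\lambda s_\lambda(t^{(j)}/\hbar)\,s_\lambda,\qquad
V=\sum_\lambda e^{\hbar\kappa_\lambda/4}q_\lambda s_\lambda.$$
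So $\sum q_\lambda s_\lambda$ is the solution starting from $V$, taken at framing $-1/2$.
Its curve is $e^{X_0}=(1-e^{-y})e^{y/2}=\vs(y)$,
its kernel is $d\,d'\log\vs(y-y')$,
and it has the same $\omega^\infty_{g,n}$ as $V$.
The curves of $E$ and $E_j$ are $e^{X_0}=y$ and $e^{X_0}=\zeta_j$,
with kernels $d\,d'\log(y-y')$ and $d\,d'\log(\zeta_j-\zeta_j')$.

Apply Theorem \ref{thm:Add} to $E$, $\sum q_\lambda s_\lambda$, $E_1,\dots,E_m$,
with weights $1-m+\ell$, $-\ell$, $1,\dots,1$.
This gives the three formulas.
The rational functions of $y,e^y,\zeta_1,\dots,\zeta_m$ form a field that is closed under $d/dy$,
and so do those without $e^y$.
The last assertion therefore follows from (\ref{eqn:Main}) by induction. \qed

\subsection{An example}

Take $\ell=a=0$, $Y_1=\zeta+\alpha\zeta^3$ and $Y_2=\zeta+\beta\zeta^3$.
Modulo $\alpha^2$ and $\beta^2$,
$$X_0=\log y-(\alpha+\beta)y^2,\qquad B=\big((y-y')^{-2}-\alpha-\beta\big)\,dy\,dy'.$$
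By additivity, $\omega^\infty_{1,1}$ has no term in $\alpha\beta$.
With $y'=y(1+\varepsilon)$, formula (\ref{eqn:Main}) gives
$$[\alpha\beta]\,\omega^0_{1,1}
=2y^2dy\,\res_{\varepsilon=0}\Big(\frac{(2+\varepsilon)^2}{\log^3(1+\varepsilon)}
-\frac{\varepsilon(2+\varepsilon)}{\log^2(1+\varepsilon)}\Big)\frac{d\varepsilon}{\varepsilon}=y^2dy.$$
So $H_{1,1}$ contains $\frac13\alpha\beta x^3$.
This is the correct weight of the cyclic triple cover of genus one with three branch points.

\section{Obstructions to the Original Recursion}

In this section we use (\ref{eqn:03}) to prove the remaining statements.

\subsection{Proof of Theorem \ref{thm:Local}(ii)}

Let $S$ be the connected Riemann surface of the algebraic functions $\zeta_1,\dots,\zeta_m$ over the $y$-plane.
Then $\omega^a_{0,3}$ is meromorphic on $S^3$. Suppose that it has finite rank.
The factors can be taken to be linear combinations of restrictions of $\omega^a_{0,3}$
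with the other variables fixed, so they are meromorphic.
Hence $\omega^a_{0,3}$ has no pole in $z_1$ whose position moves with $z_2$.

The same is true of $\omega^\infty_{0,3}$.
Indeed $\omega^0_{0,3}=0$ for each of $E$, $V$ and $E_j$.
So (\ref{eqn:03}) and the residue theorem on $\bP^1$ express their $\omega^\infty_{0,3}$
as finite sums of residues at the zeros of $dy$.

For generic $P\in S$ and $y(P')-y(P)\in2\pi i\bZ$,
let $\mu(P,P')$ be the coefficient of the double pole of $B$ at $(P,P')$ in the coordinate $y$.
By part (i),
$$\mu(P,P')=\begin{cases}
1-\#\{j:\zeta_j(P)\neq\zeta_j(P')\}& \text{if } y(P')=y(P),\\
-\ell&\text{otherwise.}
\end{cases}$$
Put $\phi=dy/dX_a$, and suppose $\mu(P,P')\neq0$.
The third order pole of (\ref{eqn:03}) at $(z_1,z_2)=(P,P')$ must vanish, which means that
$$\phi(P)\,\frac{B(P,z_3)}{dy(P)}=\phi(P')\,\frac{B(P',z_3)}{dy(P')}$$
for all $z_3$. Comparing double poles in $z_3$ gives
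\be \label{eqn:Weights}
\phi(P)\,\mu(P,P'')=\phi(P')\,\mu(P',P'')
\ee
for all $P''$ over $y(P)+2\pi i\bZ$.

Take $|y(P)|$ large, and let $P^*$ be obtained from $P$ by one turn around $y=\infty$.
This moves every $\zeta_j$, so $\mu(P,P^*)=1-m$.

Suppose $\ell\neq0$, and take $P'$ over $y(P)+2\pi i$.
A point $P''$ over $y(P)+4\pi i$ gives $\phi(P)=\phi(P')$.
Then $P''=P$ gives $\ell=-1$, and $P''=P^*$ gives $m=0$.

Suppose $\ell=0$ and $m\geq2$, and take $P'=P^*$.
The choices $P''=P$ and $P''=P^*$ give $(1-m)^2=1$.
So $m=2$ and $\phi(P^*)=-\phi(P)$.
On both branches,
$$\frac{dX_a}{dy}=-a+\Big(\frac1{\deg Y_1}+\frac1{\deg Y_2}-1\Big)\frac1y+o\Big(\frac1y\Big).$$
Hence $a=0$ and $\deg Y_1=\deg Y_2=2$.
All these cases were excluded. \qed

\subsection{Proof of Theorem \ref{thm:Rigid}}

A Bergman kernel is a symmetric meromorphic bidifferential
whose only pole is a double pole on the diagonal with leading coefficient $1$.
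For a double cover with involution $\iota$, a Prym kernel is $\tilde B(z,z')-\tilde B(z,\iota z')$,
where $\tilde B$ is a Bergman kernel of the cover invariant under $\iota\times\iota$.

Let $\bK=\bC((z))$.
Call a subspace of $\bK$ a \emph{lattice} if its map to $\bK/\bC[[z]]$
has finite dimensional kernel and cokernel, and likewise for subspaces of $\bK\,dz$.
Write $A\sim A'$ if $A\cap A'$ has finite codimension in both $A$ and $A'$.
A nonzero multiple of a lattice is a lattice, and two nested lattices are equivalent.

\emph{Step 1: a field of multipliers.}
Expand $B(z,z')=\sum_{k\geq1}\eta_k(z)z'^{k-1}dz'$ for $|z'|\ll|z|$.
The polar part of $\eta_k$ is $kz^{-k-1}dz$.
Let $\cH$ be the span of the $\eta_k$, and let $\cF=\{f\in\bK:df\in\cH\}$.
Both are lattices.
The symmetry of $B$ says that $\cF$ annihilates $\cH$ under the residue pairing.
Since $\bK=\cF\oplus z\bC[[z]]$, in fact $\cF=\cH^\perp$.

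Let $a$ and $b$ be two of the three framings, and put $\rho=1/(dX_a\,dX_b)$.
By (\ref{eqn:03}), the coefficient of $\prod_i z_i^{k_i-1}dz_i$ in $\omega^a_{0,3}-\omega^b_{0,3}$ is
$$(a-b)\res_{z=0}\rho\,\eta_{k_1}\eta_{k_2}\eta_{k_3}.$$
This difference has finite rank.
So there is a subspace $\cH_0\subset\cH$ of finite codimension with $\rho\,\cH_0\cH\subset\cF$.
We choose it to serve for all three pairs of framings. Then
\be \label{eqn:Mult}
\rho\,\eta\,\cH\sim\cF\qquad\text{for all nonzero }\eta\in\cH_0.
\ee
Let $L$ consist of $0$ and all $f\in\bK$ with $f\cH\sim\cH$.
It is closed under sums, products and inverses, so it is a field.
Fix a nonzero $\eta_0\in\cH_0$.
By (\ref{eqn:Mult}), $L$ contains the lattice $A=\cH_0/\eta_0$.

\emph{Step 2: the Riemann surface.}
Let $f\in L$ have a pole.
The lattice $A\cap f^{-1}A$ has elements of every large pole order.
So any element of $A$ with large pole order can be written as $fg+g'$,
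with $g,g'\in A$ of smaller pole order.
By induction, $A$ lies in a finitely generated $\bC[f]$-submodule of $L$.

Among the subspaces $A'\subset A$ of finite codimension,
choose one whose $\bC(f)$-span $U$ has least dimension.
For $g\in L^\times$, the space $A'\cap g^{-1}A'$ still spans $U$, so $gU\subset U$.
Thus $U=L$, and $L$ is a finite extension of $\bC(f)$.

Hence $L$ is the function field of a compact Riemann surface $\Sigma$,
and the inclusion $L\subset\bK$ defines a point $o\in\Sigma$.
Since $A$ contains all large pole orders, $\bK$ is the completion of $L$ at $o$.
Let $\cO$ and $\Omega$ be the spaces of meromorphic functions and differentials with poles only at $o$.
Choosing $f\in\cO$ above shows that $A$ lies in a fractional ideal of $\cO$.
So $A\sim\cO$.

\emph{Step 3: the differentials.}
Let $\chi$ be the quotient of $\eta_0$ by a nonzero meromorphic differential on $\Sigma$.
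Then $\cH\sim\chi\Omega$.
By Serre duality $\Omega^\perp=\cO$, so $\cF\sim\chi^{-1}\cO$.
Since $d\cF=\cH$, there are linearly independent $g_1,g_2\in\cO$ with $d(g_i/\chi)\in\chi\Omega$.
Then
$$0\neq\chi^{-1}(g_2\,dg_1-g_1\,dg_2)=g_2\,d(g_1/\chi)-g_1\,d(g_2/\chi)\in\chi\Omega,$$
so $\chi^2\in L$.

By (\ref{eqn:Mult}), each of the three products $dX_a\,dX_b$
is $\chi^3$ times a meromorphic quadratic differential on $\Sigma$.
The ratio of two of them is a nonconstant fractional linear function of $dX_0/dy$,
so $dX_0/dy\in L$.
It follows that $(dy)^4$ is meromorphic on $\Sigma$.

\emph{Step 4: the kernel.}
If $\chi\in L$, let $B_0$ be a Bergman kernel of $\Sigma$.
Otherwise let $B_0$ be a Prym kernel of the double cover with function field $L(\chi)$.
This cover is unramified over $o$ because $\chi\in\bK$.
Define a lattice $\cH(B_0)$ from $B_0$ as in Step 1.
In both cases it lies in $\chi\Omega$ times a fractional ideal of $\cO$, so $\cH(B_0)\sim\cH$.

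Both lattices are graphs of linear maps from $z^{-2}\bC[z^{-1}]\,dz$ to $\bC[[z]]\,dz$.
These maps agree on a subspace of finite codimension, so $B-B_0$ has finite rank. \qed

\begin{thebibliography}{99}

\bibitem{ABDKS1} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin,
{\em A universal formula for the $x-y$ swap in topological recursion}, arXiv:2212.00320.

\bibitem{ABDKS2} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin,
{\em Log topological recursion through the prism of $x-y$ swap}, arXiv:2312.16950.

\bibitem{BCGLS} G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid, S. Shadrin,
{\em Functional relations for higher-order free cumulants}, arXiv:2112.12184.

\bibitem{BDKLM} G. Borot, N. Do, M. Karev, D. Lewa\'nski, E. Moskovsky,
{\em Double Hurwitz numbers: polynomiality, topological recursion and intersection theory}, arXiv:2002.00900.

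\bibitem{BS} G. Borot, S. Shadrin,
{\em Blobbed topological recursion: properties and applications},
Math. Proc. Cambridge Philos. Soc. {\bf 162} (2017), 39-87.

\bibitem{BKMP} V. Bouchard, A. Klemm, M. Mari\~no, S. Pasquetti,
{\em Remodeling the B-model}, arXiv:0709.1453.

\bibitem{BM} V. Bouchard, M. Mari\~no,
{\em Hurwitz numbers, matrix models and enumerative geometry}, arXiv:0709.1458.

\bibitem{BCFW} R. Britto, F. Cachazo, B. Feng, E. Witten,
{\em Direct proof of the tree-level scattering amplitude recursion relation in Yang-Mills theory},
Phys. Rev. Lett. {\bf 94} (2005), 181602.

\bibitem{BP} J. Bryan, R. Pandharipande,
{\em The local Gromov-Witten theory of curves}, J. Amer. Math. Soc. {\bf 21} (2008), 101-136.

\bibitem{BDKS1} B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin,
{\em Topological recursion for Kadomtsev-Petviashvili tau functions of hypergeometric type}, arXiv:2012.14723.

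\bibitem{BDKS2} B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin,
{\em Generalised ordinary vs fully simple duality for $n$-point functions and a proof of the Borot--Garcia-Failde conjecture},
arXiv:2106.08368.

\bibitem{BDKS3} B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin,
{\em Symplectic duality for topological recursion}, arXiv:2206.14792.

\bibitem{Che} L. Chen,
{\em Bouchard-Klemm-Mari\~no-Pasquetti Conjecture for $\bC^3$}, arXiv:0910.3739.

\bibitem{EMS} B. Eynard, M. Mulase, B. Safnuk,
{\em The Laplace transform of the cut-and-join equation and the Bouchard-Mari\~no conjecture on Hurwitz numbers},
arXiv:0907.5224.

\bibitem{EO} B. Eynard, N. Orantin,
{\em Invariants of algebraic curves and topological expansion}, arXiv:math-ph/0702045.

\bibitem{EO2} B. Eynard, N. Orantin,
{\em Computation of open Gromov-Witten invariants for toric Calabi-Yau 3-folds by topological recursion,
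a proof of the BKMP conjecture}, Comm. Math. Phys. {\bf 337} (2015), 483-567.

\bibitem{FLYZ} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong,
{\em All-genus open mirror symmetry for toric Calabi-Yau 3-orbifolds with multiple branes}, arXiv:2609.12955.

\bibitem{FLZ} B. Fang, C.-C. M. Liu, Z. Zong,
{\em On the remodeling conjecture for toric Calabi-Yau 3-orbifolds},
J. Amer. Math. Soc. {\bf 33} (2020), 135-222.

\bibitem{GS} V. Gorin, Y. Sun,
{\em Gaussian fluctuations for products of random matrices}, Amer. J. Math. {\bf 144} (2022), 287-393.

\bibitem{GJ} I. P. Goulden, D. M. Jackson,
{\em The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group},
European J. Combin. {\bf 13} (1992), 357-365.

\bibitem{GJV} I. P. Goulden, D. M. Jackson, A. Vainshtein,
{\em The number of ramified coverings of the sphere by the torus and surfaces of higher genera},
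Ann. Combinatorics {\bf 4} (2000), 27-46.

\bibitem{LLZ} C.-C. M. Liu, K. Liu, J. Zhou,
{\em A proof of a conjecture of Mari\~no-Vafa on Hodge integrals},
J. Differential Geom. {\bf 65} (2003), 289-340.

\bibitem{Mar} M. Mari\~no,
{\em Open string amplitudes and large order behavior in topological string theory}, arXiv:hep-th/0612127.

\bibitem{MV} M. Mari\~no, C. Vafa,
{\em Framed knots at large $N$}, Contemp. Math. {\bf 310} (2002), 185-204.

\bibitem{OP1} A. Okounkov, R. Pandharipande,
{\em Hodge integrals and invariants of the unknot}, Geom. Topol. {\bf 8} (2004), 675-699.

\bibitem{OP2} A. Okounkov, R. Pandharipande,
{\em Gromov-Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. {\bf 163} (2006), 517-560.

\bibitem{PS} D. Poulalhon, G. Schaeffer,
{\em Factorizations of large cycles in the symmetric group}, Discrete Math. {\bf 254} (2002), 433-458.

\bibitem{SW} G. Segal, G. Wilson,
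{\em Loop groups and equations of KdV type}, Publ. Math. IH\'ES {\bf 61} (1985), 5-65.

\bibitem{Voi} D. Voiculescu,
{\em Multiplication of certain non-commuting random variables}, J. Operator Theory {\bf 18} (1987), 223-235.

\bibitem{Zho} J. Zhou,
{\em Local mirror symmetry for one-legged topological vertex}, arXiv:0910.4320.

\end{thebibliography}
\end{document}
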